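\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem{introquest}[introthm]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\link}{link}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\calL}{\mathcal L}

\begin{document}
\title{Complete intersection links in Gorenstein complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homology sphere whose Stanley--Reisner ideal contains almost enough disjoint quadrics has a large link which is a complete intersection of quadrics.
\par
As an application, we prove Kalai's cube--simplex conjecture for all simplicial homology spheres, polytopal or not, with a polynomial bound. If the dimension is at least $240(\ell-1)^2k^{9/5}$, then some link is the boundary of an $\ell$-simplex or of a $k$-dimensional cross-polytope.
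\end{abstract}
\maketitle

\section*{Introduction}

Fix a field $K$. For a simplicial complex $\Delta$, we write $I_\Delta$ for its Stanley--Reisner ideal and $K[\Delta]$ for its Stanley--Reisner ring. The \textit{rank} of $\Delta$ is $\dim\Delta+1$, the Krull dimension of $K[\Delta]$. The \textit{link} of a face $\tau$ is
\[
\link_\Delta(\tau)=\{\eta \;:\; \eta\cap\tau=\emptyset,\ \eta\cup\tau\in\Delta\}.
\]
We allow $\tau=\emptyset$, so $\Delta$ is one of its own links. A pure complex is a \textit{homology sphere} if each of its links has the $K$-homology of a sphere of the same dimension as that link. Equivalently, $K[\Delta]$ is Gorenstein and $\Delta$ is not a cone. Our general references are \cite{BH,St}.

\par\vspace{2mm}
A complex is a \textit{complete intersection} if its minimal nonfaces are pairwise disjoint. Among homology spheres there are two extreme examples. One is the boundary $B_\ell$ of the $\ell$-simplex, and the other is the boundary $O_k$ of the $k$-dimensional cross-polytope:
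\[
I_{B_\ell}=(Y_0Y_1\cdots Y_\ell),\qquad I_{O_k}=(Y_1Y_1',\ldots,Y_kY_k').
\]
Let $s(\Delta)$ (resp.\ $\kappa(\Delta)$) be the largest $t$ such that some link of $\Delta$ is isomorphic to $B_t$ (resp.\ $O_t$).

\par
Terai and Yoshida \cite[Theorem 1.5]{TY} proved that a connected complex of dimension at least $2$ is a complete intersection as soon as all its vertex links are. Their idea is to trace a failure of the complete intersection property to a few vertices, and then to follow those vertices through the links. In particular, a homology sphere is a complete intersection if each of its one-dimensional links has at most four vertices \cite[Corollary 1.10]{TY}; for simple polytopes see also \cite{Wi,YM}.

\par\vspace{2mm}
In Section 1, we study spheres in which the failure is present but is confined to few vertices. The aim is to find a large link in which it has disappeared.

\begin{introthm}[See Theorem \ref{Defect}]\label{IntroDefect}
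Let $\Gamma$ be a homology sphere of rank $m\ge1$ with $2m+r$ vertices. Suppose that $I_\Gamma$ contains pairwise coprime quadrics $Y_1Y_1',\ldots,Y_mY_m'$ and that $Y_1\cdots Y_m\notin I_\Gamma$. Then
\[
\kappa(\Gamma)\ge m-\bigl((s(\Gamma)+1)\,r\bigr)^5 .
\]
\end{introthm}

The loss does not depend on $m$. The proof uses Huang's sensitivity theorem \cite{Hu}.

\par\vspace{2mm}
In Section 2, we turn to a problem on convex polytopes. Kalai \cite{Ka} conjectured that every polytope of sufficiently high dimension has a face which is an $\ell$-simplex or a combinatorial $k$-cube. The faces of a simple polytope correspond to the links of its dual sphere. So for simple polytopes the conjecture says that $B_\ell$ or $O_k$ occurs as a link.

\par
Let $f_s(\ell,k)$ be the least dimension from which the conjecture holds for simple polytopes. Kalai proved $f_s(2,k)\le 2k^2$. This rests on Nikulin's bound for the average size of a face \cite{Ni} and on the theorem of Blind and Blind on polytopes without triangles \cite{BB}. Recently De Loera, Fang, Guo, Lu and Zheng \cite{DFGLZ} proved that $f_s(\ell,k)$ is always finite. They obtained $f_s(2,k)\le 2k^2-1$ and, for $\ell,k\ge3$,
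\[
2(\ell-1)(k-1)+1\le f_s(\ell,k)\le \tfrac12k^2\ell\,2^k .
\]
These results are stated for polytopes, whereas the dual statement makes sense for every Gorenstein complex. This leads to the following question.

\begin{introquest}\label{IntroQuest}
Does every homology sphere of large dimension have $B_\ell$ or $O_k$ as a link? If so, does a dimension polynomial in $\ell$ and $k$ suffice?
\end{introquest}

We answer both parts in the affirmative.

\begin{introthm}[See Theorem \ref{Main}]\label{IntroMain}
Let $\ell\ge2$ and $k\ge1$, and let $\Delta$ be a homology sphere of rank $d$. Suppose that
\[
d>30(\ell-1)k^2\qquad\text{or}\qquad d\ge 240(\ell-1)^2k^{9/5}.
\]
Then some link of $\Delta$ is isomorphic to $B_\ell$ or to $O_k$.
\end{introthm}

The proof uses neither convexity nor shellability. For simple polytopes, the theorem replaces the exponential bound of \cite{DFGLZ} by a polynomial one, and it lowers the exponent $2$ in Kalai's bound.

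\par
We do not reach the linear order of the lower bound, and our method says nothing about non-simple polytopes.

\section{Spheres which are close to a complete intersection}

In this paper a \textit{ridge} of a complex of rank $d$ is a face with $d-1$ vertices. We use two standard properties of a homology sphere $\Delta$ of rank $d\ge1$; see \cite[Chapter II]{St} or \cite[Chapter 5]{BH}.

\begin{enumerate}
\item[(H1)] Every link of $\Delta$ is a homology sphere. Every ridge lies in exactly two facets. Any two facets are joined by a chain of facets in which consecutive members share a ridge.
\item[(H2)] There are integers $h_i\ge0$ with $h_i=h_{d-i}$ such that
\[
\sum_{\tau\in\Delta}x^{d-\sharp(\tau)}=\sum_{i=0}^d h_i(1+x)^i .
\]
\end{enumerate}

The link of a ridge is $B_1=O_1$, so $s(\Delta)\ge1$ and $\kappa(\Delta)\ge1$. A link of a link of $\Delta$ is a link of $\Delta$. Hence $s$ and $\kappa$ do not increase when we pass to a link. Also, $B_t$ (resp.\ $O_t$) occurs as a link for every $t\le s(\Delta)$ (resp.\ $t\le\kappa(\Delta)$).

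\begin{defn}\label{DefectDef}
Let $\Gamma$ be a homology sphere of rank $m$. We say that $\Gamma$ has \textit{defect $r$} if its vertex set can be written as a disjoint union
\[
\{y_1,y_1'\}\cup\cdots\cup\{y_m,y_m'\}\cup Z,\qquad \sharp(Z)=r,
\]
in such a way that $\{y_1,\ldots,y_m\}\in\Gamma$ and $\{y_i,y_i'\}\notin\Gamma$ for all $i$.
\end{defn}

This section is devoted to the following theorem.

\begin{thm}\label{Defect}
Let $\Gamma$ be a homology sphere of rank $m\ge1$ and defect $r$, and let $s\ge s(\Gamma)$. Then
\[
\kappa(\Gamma)\ge m-\bigl((s+1)r\bigr)^5 .
\]
In particular, $\Gamma\cong O_m$ if $r=0$.
\end{thm}

The first lemma lets us recognize a link from a part of it.

\begin{lemma}\label{Sub}
Let $\Gamma$ be a homology sphere of rank $t\ge1$. If $\Gamma$ has a subcomplex $\Sigma$ isomorphic to $B_t$ or $O_t$, then $\Gamma=\Sigma$.
\end{lemma}

\begin{proof}
Each ridge of $\Sigma$ lies in two facets of $\Sigma$, and so in no other facet of $\Gamma$. Thus a facet of $\Gamma$ which shares a ridge with a facet of $\Sigma$ belongs to $\Sigma$. Now apply (H1).
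\end{proof}

The invariant $s(\Delta)$ enters our arguments only through the next lemma.

\begin{lemma}\label{Few}
Let $\Delta$ be a homology sphere of rank $d\ge1$. Then a set $A$ of $d+1$ vertices contains at most $s(\Delta)+1$ facets.
\end{lemma}

\begin{proof}
Put $T=\{y\in A : A\setminus\{y\}\in\Delta\}$, so that $A$ contains exactly $\sharp(T)$ facets. We may assume that $\sharp(T)\ge2$. Then $A\setminus T$ is a face. Its link has rank $\sharp(T)-1$ and contains every proper subset of $T$. By Lemma \ref{Sub}, this link is isomorphic to $B_{\sharp(T)-1}$. Hence $\sharp(T)-1\le s(\Delta)$.
\end{proof}

Let $\calL$ be a family of subsets of $[m]=\{1,\ldots,m\}$, and let $\triangle$ denote the symmetric difference. A set $B\subseteq[m]$ is \textit{sensitive at} $A\subseteq[m]$ if exactly one of $A$ and $A\triangle B$ lies in $\calL$. The \textit{sensitivity} of $\calL$ is the maximum, over all $A\subseteq[m]$, of the number of singletons which are sensitive at $A$.

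\par
We recall Huang's theorem in the form which incorporates the earlier bounds of Nisan--Szegedy and Tal.

\begin{lemma}[{\cite{Hu}}]\label{Huang}
Suppose that $\calL$ has sensitivity at most $S$. If $B_1,\ldots,B_t$ are pairwise disjoint sets, all sensitive at the same $A$, then $t\le S^4$.
\end{lemma}

From now on in this section, $\Gamma$ is as in Theorem \ref{Defect}, with the notation of Definition \ref{DefectDef}. For $A\subseteq[m]$ put
\[
\sigma_A=\{y_i' : i\in A\}\cup\{y_i : i\notin A\},
\]
and let $\calL=\{A\subseteq[m] : \sigma_A\in\Gamma\}$. Note that $\emptyset\in\calL$.

\par
The following key lemma charges every sensitive singleton to a vertex of $Z$.

\begin{lemma}\label{Key}
The sensitivity of $\calL$ is at most $(s+1)r$.
\end{lemma}

\begin{proof}
Fix $A\subseteq[m]$, and let $\{i\}$ be sensitive at $A$. Put $\eta_i=\sigma_A\setminus\{y_i,y_i'\}$. Exactly one of $\eta_i\cup\{y_i\}$ and $\eta_i\cup\{y_i'\}$ is a facet. So $\eta_i$ is a ridge, and the second facet containing it has the form $\eta_i\cup\{z_i\}$ with $z_i\notin\{y_i,y_i'\}$.

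\par
For $j\ne i$, the ridge $\eta_i$ contains one member of the nonface $\{y_j,y_j'\}$. Hence $z_i\notin\{y_j,y_j'\}$. Therefore $z_i\in Z$.

\par
Now fix $z\in Z$. The facets $\eta_i\cup\{z\}$ with $z_i=z$ are distinct, and all of them lie in the set $\sigma_A\cup\{z\}$ of $m+1$ vertices. By Lemma \ref{Few} there are at most $s+1$ of them. Summing over $z\in Z$ gives the assertion.
\end{proof}

The last step is Nisan's argument \cite{Nis} for bounding the size of a certificate of a Boolean function.

\begin{proof}[Proof of Theorem $\ref{Defect}$]
Put $S=(s+1)r$. Call $B\subseteq[m]$ a \textit{block} if $B\notin\calL$ and every proper subset of $B$ lies in $\calL$. If $B$ is a block, then $\{i\}$ is sensitive at $B$ for each $i\in B$. So $\sharp(B)\le S$ by Lemma \ref{Key}.

\par
Choose a maximal family $B_1,\ldots,B_t$ of pairwise disjoint blocks. Each of them is sensitive at $\emptyset$, so $t\le S^4$ by Lemma \ref{Huang}. Put
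\[
T=[m]\setminus(B_1\cup\cdots\cup B_t).
\]
Then $\sharp(T)\ge m-S^5$, and we may assume that $T\ne\emptyset$.

\par
By maximality $T$ contains no block, so every subset of $T$ lies in $\calL$. Consider the link of $\{y_i : i\notin T\}$. It has rank $\sharp(T)$, and it contains the copy of $O_{\sharp(T)}$ on the vertices $y_i,y_i'$ with $i\in T$. By Lemma \ref{Sub} it equals this copy. Thus $\kappa(\Gamma)\ge\sharp(T)$.
\end{proof}

The loss in Theorem \ref{Defect} must be at least linear in $r$.

\begin{exam}\label{Pentagon}
The pentagon with consecutive vertices $1,\ldots,5$ has defect $1$: take $(y_1,y_1')=(1,3)$, $(y_2,y_2')=(2,5)$ and $Z=\{4\}$. Let $\Gamma$ be the join of $r$ pentagons. It has rank $m=2r$ and defect $r$. Each of its links is a join of at most $r$ complexes, each of which is a pentagon or a pair of points. Hence $s(\Gamma)=1$ and $\kappa(\Gamma)=m-r$.
\end{exam}

\section{Links of spheres of high dimension}

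Our main result is the following answer to Question \ref{IntroQuest}.

\begin{thm}\label{Main}
Let $\Delta$ be a homology sphere of rank $d$. Let $\ell\ge2$ and $k\ge1$ be integers, and assume one of the following conditions:
\begin{enumerate}
\item $d>30(\ell-1)k^2$;
\item $d\ge240(\ell-1)^2k^{9/5}$.
\end{enumerate}
Then some link of $\Delta$ is isomorphic to $B_\ell$ or to $O_k$.
\end{thm}

In view of Theorem \ref{Defect}, we have to find a link of large rank and small defect. We shall see that a suitably chosen random face leads to one.

\par\vspace{2mm}
Put $s=s(\Delta)$. For $\tau\in\Delta$, let $\rho(\tau)=d-\sharp(\tau)$ be the rank of its link, and let $n(\tau)$ be the number of vertices of its link. Fix an integer $j$ with $1\le j\le d/20$, and put $x=2j/(d-2j)$. Then
\begin{equation}\label{x}
\frac{x}{1+x}=\frac{2j}{d},\qquad x\le\frac19,\qquad x\le\frac{20j}{9d}.
\end{equation}
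Choose a face $\tau\in\Delta$ with probability proportional to $x^{\rho(\tau)}$. We write $\bbP$ and $\bbE$ for the corresponding probability and expectation.

\par
The first lemma is a version of Nikulin's inequality \cite{Ni}.

\begin{lemma}\label{Nikulin}
We have
\[
\bbP(\rho\ge j)\ge\tfrac14,\qquad \bbE(n-\rho)\le(1+x)j,\qquad \bbE(n-2\rho)\le xj .
\]
\end{lemma}

\begin{proof}
By (H2), the distribution of $\rho$ can be described in two steps. First choose $i\in\{0,\ldots,d\}$ with probability proportional to $h_i(1+x)^i$. Then let $\rho$ be binomial with $i$ trials and success probability $x/(1+x)=2j/d$.

\par
For $i\ge d/2$, the value $i$ is at least as likely as $d-i$, because $h_i=h_{d-i}$. Hence $i\ge d/2$ with probability at least $1/2$, and the mean of $i$ is at least $d/2$. It follows that $\bbE\rho\ge j$.

\par
If $i\ge d/2$, then the binomial variable has mean at least the integer $j$. A median of a binomial variable is at least the integer part of its mean \cite{KB}, so this variable is at least $j$ with probability at least $1/2$. This proves the first inequality.

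\par
Next, count the pairs $\tau\subset\tau'$ of faces with $\sharp(\tau')=\sharp(\tau)+1$. We get
\[
\sum_{\tau\in\Delta}n(\tau)\,x^{\rho(\tau)}=\sum_{\tau'\in\Delta}\bigl(d-\rho(\tau')\bigr)\,x^{\rho(\tau')+1},
\]
that is, $\bbE n=xd-x\,\bbE\rho$. Since $xd=2(1+x)j$, we obtain
\[
\bbE(n-\rho)=2(1+x)j-(1+x)\,\bbE\rho\le(1+x)j .
\]
Subtracting $\bbE\rho\ge j$ once more gives the last inequality.
\end{proof}

Thus a typical link has hardly more vertices than the cross-polytope of the same rank. We still need the quadratic nonfaces.

\par
Fix a total order on the facets of $\Delta$, and let $\sigma(\tau)$ be the first facet containing $\tau$. For a facet $\sigma$ and $y\in\sigma$, let $o(\sigma,y)$ be the unique vertex $z\ne y$ such that $(\sigma\setminus\{y\})\cup\{z\}$ is a facet. If we apply Lemma \ref{Few} to $\sigma\cup\{z\}$, which contains the facet $\sigma$ itself, we get
\begin{equation}\label{class}
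\sharp\{y\in\sigma : o(\sigma,y)=z\}\le s\qquad\text{for every vertex } z\notin\sigma .
\end{equation}

\par
Call a vertex $y\in\sigma(\tau)\setminus\tau$ \textit{bad} for $\tau$ if
\[
\tau\cup\{y,\ o(\sigma(\tau),y)\}\in\Delta,
\]
and \textit{good} otherwise. Let $b(\tau)$ be the number of bad vertices.

\par
The next lemma is proved by an encoding argument, in the manner of Razborov's proof of the switching lemma \cite{Ra}.

\begin{lemma}\label{Bad}
We have $\bbE b\le sx(1+x)j$.
\end{lemma}

\begin{proof}
Let $y$ be bad for $\tau$, and put $\tau'=\tau\cup\{y\}$. The facet $\sigma(\tau)$ contains $\tau'$, and every facet containing $\tau'$ contains $\tau$. Hence $\sigma(\tau')=\sigma(\tau)$. Since $y$ is bad, $o(\sigma(\tau'),y)$ is a vertex of $\link_\Delta(\tau')$, and it does not lie in $\sigma(\tau')$.

\par
For a given $\tau'$, the link has exactly $n(\tau')-\rho(\tau')$ vertices outside $\sigma(\tau')$. By \eqref{class}, each of them equals $o(\sigma(\tau'),y)$ for at most $s$ vertices $y$. The pair $(\tau',y)$ determines $\tau$, and $\rho(\tau)=\rho(\tau')+1$. Therefore
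\[
\sum_{\tau\in\Delta}b(\tau)\,x^{\rho(\tau)}\le\sum_{\tau'\in\Delta}s\,\bigl(n(\tau')-\rho(\tau')\bigr)\,x^{\rho(\tau')+1}.
\]
So $\bbE b\le sx\,\bbE(n-\rho)$, and Lemma \ref{Nikulin} applies.
\end{proof}

Removing the bad vertices produces a sphere of the kind studied in Section 1.

\begin{lemma}\label{Clean}
For every $\tau\in\Delta$ there is a link of $\Delta$ of rank $\rho(\tau)-b(\tau)$ and of defect $r(\tau)$, where
\[
0\le r(\tau)\le n(\tau)-2\rho(\tau)+b(\tau).
\]
\end{lemma}

\begin{proof}
Put $\sigma=\sigma(\tau)$. Let $y_1,\ldots,y_m$ be the good vertices, so that $m=\rho(\tau)-b(\tau)$. Put $y_i'=o(\sigma,y_i)$ and
\[
\Gamma=\link_\Delta(\sigma\setminus\{y_1,\ldots,y_m\}).
\]
Then $\Gamma$ has rank $m$, the set $\{y_1,\ldots,y_m\}$ is a facet of $\Gamma$, and each $y_i'$ is a vertex of $\Gamma$ outside $\sigma$. Since $y_i$ is good and $\tau\subseteq\sigma\setminus\{y_1,\ldots,y_m\}$, we have $\{y_i,y_i'\}\notin\Gamma$.

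\par
The vertices $y_i'$ are distinct. Indeed, if $y_i'=y_p'$ with $i\ne p$, then the facet $(\sigma\setminus\{y_p\})\cup\{y_p'\}$ contains $\tau\cup\{y_i,y_i'\}$, and $y_i$ would be bad.

\par
Finally, every vertex of $\Gamma$ is a vertex of $\link_\Delta(\tau)$, and the $b(\tau)$ bad vertices do not belong to $\Gamma$. So the number $r(\tau)$ of remaining vertices of $\Gamma$ satisfies
\[
r(\tau)\le n(\tau)-b(\tau)-2m=n(\tau)-2\rho(\tau)+b(\tau). \qedhere
\]
\end{proof}

The three lemmas combine as follows.

\begin{prop}\label{Small}
Let $1\le j\le d/20$. Then there are integers $b,r\ge0$ with
\[
b+r\le\frac{30\,s\,j^2}{d}
\]
such that some link of $\Delta$ has rank at least $j-b$ and defect $r$.
\end{prop}

\begin{proof}
By Lemmas \ref{Nikulin}, \ref{Bad} and \ref{Clean}, together with \eqref{x} and $s\ge1$, we have
\[
\bbE(b+r)\le\bbE(n-2\rho)+2\,\bbE b\le xj\bigl(1+2s(1+x)\bigr)\le\frac{20j^2}{9d}\cdot\frac{29s}{9}.
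\]
The function $b+r$ is nonnegative, and $\bbP(\rho\ge j)\ge1/4$. Hence some face $\tau$ with $\rho(\tau)\ge j$ satisfies
\[
b(\tau)+r(\tau)\le4\,\bbE(b+r)\le\frac{2320}{81}\cdot\frac{sj^2}{d}\le\frac{30sj^2}{d}.
\]
The link given by Lemma \ref{Clean} for this $\tau$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Main}$]
Suppose that no link is isomorphic to $B_\ell$. Then $s\le\ell-1$, and we have to show that $\kappa(\Delta)\ge k$.

\par
Assume (1). Then $d\ge20k$, so Proposition \ref{Small} applies with $j=k$. It gives $b+r<1$, that is, $b=r=0$. We obtain a link of rank at least $k$ and defect $0$. By Theorem \ref{Defect} it is the boundary of a cross-polytope, so $\kappa(\Delta)\ge k$.

\par
Assume (2). Then $d\ge40k$, so Proposition \ref{Small} applies with $j=2k$. We obtain a link $\Gamma$ of rank at least $2k-b$ and defect $r$, where
\[
(s+1)(b+r)\le2s\cdot\frac{120\,sk^2}{d}\le k^{1/5}.
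\]
In particular $b\le k$, so $\Gamma$ has positive rank. Since $s(\Gamma)\le s$ and $b,r$ are nonnegative integers, Theorem \ref{Defect} yields
\[
\kappa(\Delta)\ge\kappa(\Gamma)\ge2k-b-\bigl((s+1)r\bigr)^5\ge2k-\bigl((s+1)(b+r)\bigr)^5\ge k . \qedhere
\]
\end{proof}

We record the consequences for manifolds and for polytopes.

\begin{cor}\label{Manifold}
Let $d,\ell,k$ satisfy $(1)$ or $(2)$ of Theorem $\ref{Main}$.
\begin{enumerate}
\item[(a)] Every triangulation of a closed $d$-dimensional manifold has a link isomorphic to $B_\ell$ or to $O_k$.
\item[(b)] Every simple $d$-polytope has a face which is an $\ell$-simplex or a combinatorial $k$-cube.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply the theorem to the link of a vertex, which is a homology sphere of rank $d$. For (b), apply it to the boundary complex of the dual polytope.
\end{proof}

Theorem \ref{Main} also shows that a Gorenstein Stanley--Reisner ring always has a monomial localization of large dimension which is a complete intersection.

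\begin{cor}\label{Gor}
Suppose that $K[\Delta]$ is Gorenstein of dimension $d$. Then some link of $\Delta$ is a complete intersection of rank at least $(d/120)^{1/3}$.
\end{cor}

\begin{proof}
The complex $\Delta$ is the join of a homology sphere $\Delta_0$ of rank $d_0$ and a full simplex on $c=d-d_0$ vertices. If $d_0=0$, then $\Delta$ itself is a complete intersection.

\par
Otherwise put $t=\max\{s(\Delta_0),\kappa(\Delta_0)\}\ge1$. Theorem \ref{Main} with $\ell=k=t+1$ gives
\[
d_0\le30t(t+1)^2\le120t^3 .
\]
The join of $B_t$ or $O_t$ with the simplex is a link of $\Delta$. It is a complete intersection of rank $t+c$, and $d\le120(t+c)^3$.
\end{proof}

\begin{exam}\label{Lower}
Let $\Delta$ be the join of $k-1$ copies of $B_{\ell-1}$. Each link of $\Delta$ is a join of at most $k-1$ complexes $B_t$ with $t\le\ell-1$. So $\Delta$ has rank $(\ell-1)(k-1)$ and has neither $B_\ell$ nor $O_k$ as a link. Hence the linear dependence on $\ell$ in Theorem \ref{Main}(1) cannot be improved for fixed $k\ge2$. Examples with a better constant are given in \cite{DFGLZ}.
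\end{exam}

We close with two questions. By Proposition \ref{Small}, a positive answer to the first would give a bound which is linear in $k$ for each fixed $\ell$.

\begin{quest}
Can the term $((s+1)r)^5$ in Theorem \ref{Defect} be replaced by $C(s)\,r$?
\end{quest}

\begin{quest}
Is there a constant $c>0$ such that every homology sphere of rank $d$ has a complete intersection link of rank at least $cd$?
\end{quest}

\end{document}
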